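# On Noether–Lefschetz loci of large Picard number

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

By the Noether–Lefschetz theorem, a very general surface of degree $d\ge4$ in $\mathbb P^3$ has Picard number one. Let $U_d$ be the space of smooth complex surfaces of degree $d$, and let $\mathrm{NL}_{r,d}\subset U_d$ be the locus of surfaces $X$ with Picard number $\rho(X)\ge r$. This is a countable union of subvarieties, and $\dim \mathrm{NL}_{r,d}$ denotes the largest of their dimensions. Two basic questions are how this dimension depends on $r$, and which values $\rho(X)$ takes.

For $r=2$ and $d\ge 5$, Green [Gre] and Voisin [V1] showed that the largest component has codimension $d-3$ and consists of the surfaces containing a line. Otwinowska [O] studied the components of codimension at most $bd$, for $d\gg b$. For $3\le r\le d$, Griffiths and Harris conjectured that a largest component of $\mathrm{NL}_{r,d}$ is formed by the surfaces containing $r-1$ coplanar lines. Dan [Da] treated this conjecture for $d\gg r$.

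A plane section contains at most $d$ lines, so the conjecture says nothing about $r>d$. Smooth surfaces, however, can have Picard number of order $d^2$. To our knowledge, even the order of magnitude of the codimension of $\mathrm{NL}_{r,d}$ was not known beyond the range of the conjecture. In this article we determine this codimension, with relative error $O(1/d)$, for $r$ up to a constant multiple of $d^2$.

For an integer $e\ge0$, write $e=qd+s$ with $0\le s<d$ and put
$$\Psi_d(e)=\binom{d-q+2}{3}+\binom{d-q-s+2}{2},$$
where $\binom nj=0$ for $n<j$. The main result (Theorem 6.3) is the following.

**Theorem 1.1.** *There are absolute constants $\varepsilon,A>0$ such that, for $d\le r\le\varepsilon d^2$,*
$$\Psi_d(r)-2r\ \le\ \dim \mathrm{NL}_{r,d}\ \le\ \Psi_d(r)+Ar.$$
*The lower bound is given by surfaces with about $r/d$ plane sections that split into lines.*

In particular:

- if $r=td$ with $t\ge1$ bounded and $\{t\}$ is the fractional part of $t$, the codimension is $\left(\tfrac12\lfloor t\rfloor+\{t\}-\tfrac12\{t\}^2\right)d^2+O(d)$;
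- if $r/d\to\infty$ and $r/d^2\to0$, the codimension is asymptotic to $rd/2$;
- if $r=\tau d^2$ with $0<\tau\le\varepsilon$, the dimension is $\tfrac16(1-\tau)^3d^3+O(d^2)$.

The proof gives $\varepsilon=10^{-10}$ and $A=4\cdot10^6$, and we have not tried to optimize these. The lower bound holds for all $d\le r\le(d-1)^2$. We do not prove the upper bound in that larger range, nor do we determine the exact dimension.

On the second question, Schütt [S] realized every number from $1$ to $45$ by quintics, allowing rational double points. For smooth surfaces the problem is different, since there are no exceptional curves to contribute classes; see [YZ] for smooth quintics. We obtain an interval of length $(1-o(1))d^2$ (Theorem 5.5).

**Theorem 1.2.** *For $d\ge4$, every integer $r$ with $1\le r\le(d-1)(d-\sqrt{2d})$ is the Picard number of a smooth surface of degree $d$ in $\mathbb P^3$.*

The proof of Theorem 1.1 combines Hodge theory with two dimension counts. Consider a component of codimension $c$. By differentiating periods, we show that the Néron–Severi space of a generic member $X$ is spanned by the components of one surface section, of degree $O(c^{1/3})$ (Proposition 3.5). The use of ideals attached to higher derivatives of periods goes back to Otwinowska [O]. This step needs a Noether–Lefschetz theorem with base locus (Proposition 3.2). Such theorems are due to Lopez [L], Otwinowska–Saito [OS] and Brevik–Nollet [BN]; we prove a version in which the base curve can have degree of order $d^2$.

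A first dimension count then shows that all but $O(1+c/d^2)$ of the curves in a suitable basis have degree at most $d/2$ (Proposition 6.2). A second count shows that such curves are, up to $O(r)$, no cheaper than lines. As in [Da], we compare the number of conditions that the curves impose with their number of parameters, using a bound of Eisenbud and Harris. The number of conditions is controlled by Max Noether's theorem on linear systems on plane curves, and this is where $\Psi_d$ comes from.

## 2. Preliminaries on Hodge loci

**2.1.** This section fixes notation and collects the Hodge theory that we need. A general reference is [V2, Chapters 3–6].

**Notation 2.2.** Throughout, $d\ge4$. Let $S=\mathbb C[x_0,\dots,x_3]$ and $N_n=\dim S_n=\binom{n+3}{3}$, so that $\dim U_d=N_d-1$. We write $H$ for the hyperplane class, $\Psi=\Psi_d$, and
$$\Phi(e)=N_d-\Psi(e).$$
Note that $\Phi(0)=0$.

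For an irreducible closed subvariety $Z\subset U_d$, we fix a countable algebraically closed field $k\subset\mathbb C$ over which $Z$ is defined. A surface $X\in Z$ is *generic* if it lies on no proper subvariety of $Z$ defined over $k$. Its field of definition then has transcendence degree $\dim Z$ over $k$.

**2.3.** Let $X=\{f=0\}$ be smooth and let $\lambda\in H^2(X,\mathbb Q)$. Let $\gamma\subset\mathbb P^3\setminus X$ be the tube over a cycle Poincaré dual to $\lambda$, and let $\Omega$ generate $H^0(K_{\mathbb P^3}(4))$. For $j\ge1$ and $P\in S_{jd-4}$, put
$$\pi_j(P)=\int_\gamma\frac{P\,\Omega}{f^j}.$$
When $f$ moves slightly and $\lambda$ is transported flatly, $\gamma$ can be kept fixed. So $\pi_j(P)$ is holomorphic in $f$, and its derivative in the direction $u\in S_d$ is $-j\,\pi_{j+1}(uP)$.

The residues of the forms $P\Omega/f$ are the holomorphic $2$-forms on $X$. Hence $\lambda$ is of type $(1,1)$ if and only if $\pi_1=0$.

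**Theorem 2.4** (Voisin, [FT, Theorem A.1]). *Let $X\in U_d$. Every nonzero class $\delta\in \mathrm{NS}(X)$ with $\delta\cdot H=0$ satisfies $\delta^2\le-2d+5$. In particular $\delta^2\ne-2$.*

**Theorem 2.5** (Deligne, [De, Théorème 4.1.1]). *Let $\mathcal Y\to B$ be a smooth projective morphism to a smooth connected variety, with fibre $X$, and let $\overline{\mathcal Y}$ be a smooth compactification of $\mathcal Y$. Every monodromy invariant class in $H^2(X,\mathbb Q)$ is the restriction of a class in $H^2(\overline{\mathcal Y},\mathbb Q)$.*

## 3. Hodge loci and base curves

**3.1.** Here we show that a class which stays of type $(1,1)$ on a large family is supported on a surface section of low degree. We begin with linear families and then reduce to them.

### Linear systems with a base curve

**Proposition 3.2.** *Let $X=\{f=0\}\in U_d$ and let $g$ be a nonzero form of degree $a$, with $1\le a<d$. Assume that the curve $\{f=g=0\}$ has at most ordinary nodes at the points where $dg\neq0$. Let $C_1,\dots,C_n$ be its reduced irreducible components, and put $X_u=\{f+gu=0\}$ for $u\in S_{d-a}$.*

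*If $\lambda\in H^2(X,\mathbb Q)$ stays of type $(1,1)$ on $X_u$ for all small $u$, then $\lambda$ is a rational combination of the $[C_i]$. Consequently the $[C_i]$ span $\mathrm{NS}(X_u)_{\mathbb Q}$ for very general $u$.*

*Proof.* Let $\Delta\subset S_{d-a}$ be the set of $u$ for which $X_u$ is singular, and let $B$ be its complement. The set $\Delta$ is empty or a hypersurface. We first check that, at a general point of each component of $\Delta$, the surface $X_u$ has exactly one singular point and that this point is a node.

Suppose that $X_u$ is singular at a point $x$ with $g(x)=0$. Then $df+u\,dg=0$ at $x$. Since $X$ is smooth, $dg\ne0$ at $x$, and $x$ is one of the finitely many nodes allowed in the hypothesis. For each such node, the condition defines an affine hyperplane $\Delta_x$, parallel to $\{v:v(x)=0\}$. Distinct nodes give distinct hyperplanes. In suitable local coordinates $y_1,y_2,g$, the quadratic part of $f+gu$ at $x$ is $y_1y_2+g\ell$. Here $\ell$ runs through all linear forms as $u$ runs through $\Delta_x$. So $x$ is a node of $X_u$ for general $u\in\Delta_x$.

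To describe the other singular points, write $h_u=f/g+u$ in affine coordinates and put
$$I=\{(x,u):g(x)\ne0,\ h_u(x)=0,\ dh_u(x)=0\}.$$
Since $d-a\ge1$, this is a bundle of affine spaces over $\{g\ne0\}$, of total dimension $N_{d-a}-1$. Its tangent space at $(x,u)$ consists of the pairs $(\xi,v)$ with
$$v(x)=0,\qquad dv(x)+\operatorname{Hess}h_u(x)\,\xi=0.$$
Suppose that the closure $\Delta_0$ of the image of $I$ is a hypersurface. Then $I\to\Delta_0$ is étale over a general point $u$. So at every $(x,u)\in I$ the Hessian is nondegenerate, and $T_u\Delta_0=\{v:v(x)=0\}$. This equality determines $x$. It also shows that $\Delta_0$ is none of the hyperplanes above. The check is complete.

The group $\pi_1(B,0)$ is generated by loops around general points of the components of $\Delta$. By the Picard–Lefschetz formula, each such loop acts as a power of a reflection
$$\alpha\mapsto\alpha+(\alpha\cdot\delta)\delta,\qquad \delta\in H^2(X,\mathbb Z),\quad \delta^2=-2,\quad\delta\cdot H=0.$$
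By analytic continuation, all monodromy translates of $\lambda$ are of type $(1,1)$. If one of these loops moved $\lambda$, then $\delta$ would be of type $(1,1)$, contrary to Theorem 2.4. Hence $\lambda$ is invariant.

Let $\mathcal Y=\{(x,u)\in\mathbb P^3\times B:x\in X_u\}$. The part of $\mathcal Y$ where $g\ne0$ is open in a bundle of affine spaces over $\mathbb P^3\setminus\{g=0\}$. It is therefore rational and has finite Picard group. It follows that $H^2(\overline{\mathcal Y},\mathbb Q)$ is spanned by divisor classes, and that $\operatorname{Pic}(\mathcal Y)_{\mathbb Q}$ is spanned by the divisors $C_i\times B$. Theorem 2.5 now gives the first assertion.

For very general $u$, every divisor class on $X_u$ stays of type $(1,1)$ near $u$. The second assertion follows by applying the first to $f+gu$, which defines the same base curve. ∎

### Loci of small codimension

**3.3.** To find linear families inside a Hodge locus, we use the following weak form of Macaulay's bound.

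**Lemma 3.4.** *Let $h$ be the Hilbert function of a graded quotient of a polynomial ring in four variables over a field. Then $h(n)/N_n$ is non-increasing. In particular $h(n)\le64\,h(d)$ for $d\le n\le4d$.*

*Proof.* Passing to an initial ideal, we may assume that the ideal is monomial. Count the pairs $(\alpha,i)$, where $\alpha$ is a monomial of degree $n$ and $x_i\alpha$ is not in the ideal. Give each pair as weight the exponent of $x_i$ in $x_i\alpha$. Grouping by $x_i\alpha$ gives total weight $(n+1)h(n+1)$. Grouping by $\alpha$ gives at most $(n+4)h(n)$. Finally, $N_{n+1}/N_n=(n+4)/(n+1)$ and $N_{4d}\le64N_d$. ∎

**Proposition 3.5.** *Let $Z\subset U_d$ be an irreducible closed $\mathrm{PGL}_4$-invariant subvariety of codimension $c$, with $1\le c\le10^{-9}d^3$. There are a generic $X\in Z$ and a nonzero form $G$ of degree*
$$a\le58\,c^{1/3}\le0.058\,d$$
*such that the components of $X\cap\{G=0\}$ span $\mathrm{NS}(X)_{\mathbb Q}$.*

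*Proof.* Note that $d\ge1000$. Put $b=\lceil(384c)^{1/3}\rceil$ and $a=7b$. Then $N_b>64c$ and $a\le58c^{1/3}$.

Let $W$ be a coordinate polydisc in the smooth locus of the cone over $Z$ in $S_d$. Let $D_i$ be its coordinate vector fields and $\mathcal K$ its field of meromorphic functions. We regard the tautological form $f$ as an element of $S_{\mathcal K}=S\otimes\mathcal K$.

Let $\mathfrak t\subset S_{\mathcal K}$ be the ideal generated by the forms $u_i=D_if$. Its part of degree $d$ has codimension $c$. The cone over $Z$ is $\mathrm{GL}_4$-invariant, so $\mathfrak t$ contains all the forms $x_i\,\partial f/\partial x_j$. The partial derivatives of $f$ are a regular sequence, and therefore
$$\mathfrak t\text{ contains every form of degree at least }4d-7.\tag{1}$$

Let $\Lambda$ be the space of rational classes that are of type $(1,1)$ on all of $W$, and fix $\lambda\in\Lambda$. Extend the corresponding maps $\pi_j$ of 2.3 linearly over $\mathcal K$. Then $\pi_1=0$ and
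$$D_i\,\pi_j(P)=\pi_j(D_iP)-j\,\pi_{j+1}(u_iP).$$
Say that a form $F\in S_{\mathcal K}$ *kills* $\pi_j$ if $\pi_j$ vanishes on all multiples of $F$ of degree $jd-4$. Applying the last formula to the multiples of a form $F'$, we get:

$(\ast)$ If $F$ kills $\pi_j$, and $F$ divides $F'$ and every $D_iF'$, then $\pi_{j+1}$ vanishes on $F'\mathfrak t$.

We now construct nonzero forms $G_1,\dots,G_4$, of degrees $0,b,3b,7b$, such that $G_j$ kills $\pi_j$. Take $G_1=1$. Given $G_j$ with $j\le3$, put
$$n=(j+1)d-4-2\deg G_j-b,$$
so that $d\le n\le4d$. By $(\ast)$ with $F'=G_j^2$, the pairing
$$(S_{\mathcal K})_b\times(S_{\mathcal K}/\mathfrak t)_n\to\mathcal K,\qquad(g,P)\mapsto\pi_{j+1}(G_j^2gP)$$
is well defined. By Lemma 3.4 the second factor has dimension at most $64c<N_b$. So some $g\neq0$ pairs to zero with everything, and we take $G_{j+1}=G_j^2g$.

Put $G=G_4$. We claim that $G^{j-1}$ kills $\pi_j$ for every $j\ge1$. For $j\le4$ this holds because $G_j$ divides $G^{j-1}$. Assume it for some $j\ge4$. By $(\ast)$, $\pi_{j+1}$ vanishes on $G^j\mathfrak t$. The degree complementary to $G^j$ is
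$$(j+1)d-4-ja\ \ge\ 5d-4-4a\ \ge\ 4d-7.$$
So $G^j$ kills $\pi_{j+1}$ by (1), and the claim follows.

Specialize to a point $f\in W$ at which $G$ is holomorphic and nonzero. For $P\in S_{d-4}$ and small $u\in S_{d-2a}$, the claim gives
$$\int_\gamma\frac{P\,\Omega}{f+G^2u}=\sum_{j\ge0}(-1)^j\pi_{j+1}(G^{2j}u^jP)=0.$$
Thus $\lambda$ stays of type $(1,1)$ on the surfaces $\{f+G^2u=0\}$. Proposition 3.2 applies with $g=G^2$, because $dg$ vanishes along $\{g=0\}$. Hence $\lambda$ is a combination of the components of $\{f=G=0\}$.

So far $G$ depends on $\lambda$. Since $\Lambda$ is countable, we can choose $f$ outside countably many proper analytic subsets of $W$ so that three things hold: $X=\{f=0\}$ is generic, $\mathrm{NS}(X)_{\mathbb Q}=\Lambda$, and the conclusion above is valid for every $\lambda\in\Lambda$. Then $\Lambda$ is the union, over the nonzero $G\in S_a$, of the subspaces spanned by the components of $X\cap\{G=0\}$.

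Curves of degree at most $ad$ on $X$ lie in finitely many classes, so there are only finitely many such subspaces. A vector space over $\mathbb Q$ is not a finite union of proper subspaces. Hence one of them is $\Lambda$. ∎

## 4. Counting conditions and parameters

**4.1.** We now bound the codimension of a family from below in terms of the curves on a generic member. The first ingredient is the following theorem.

**Theorem 4.2** (M. Noether; see [H, Theorem 2.1]). *Let $\Gamma$ be a smooth plane curve of degree $d$. Let $M$ be a line bundle on $\Gamma$ of degree $jd-s$, with $0\le j\le d-3$ and $0\le s<d$. Then*
$$h^0(M)\le\binom{j+1}{2}+\max(j+1-s,0).$$

The same bound holds for $d-2\le j\le d$. In that case $M$ is nonspecial, and Riemann–Roch gives $h^0(M)\le\binom{j+2}2-s$.

**Lemma 4.3.** *Let $C$ be an effective divisor of degree $e\le d^2$ on $X\in U_d$. The surfaces of degree $d$ containing $C$ form a projective space of dimension at most $\Psi(e)$.*

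*Proof.* The dimension is at most $h^0(X,dH-C)$. Write $e=qd+s$ with $0\le s<d$, and let $\Gamma$ be a smooth plane section. Restrict $dH-C,\ (d-1)H-C,\dots$ successively to $\Gamma$. The restrictions have degrees $jd-s$ with $j\le d-q$, and there are no sections once $j<0$. Hence
$$h^0(X,dH-C)\le\sum_{j=0}^{d-q}\left(\binom{j+1}2+\max(j+1-s,0)\right)=\Psi(e).\qquad∎$$

**Lemma 4.4.** *Let $e,n\ge0$ be integers and $Q\le d$ a real number with $e+n\le Qd$. Then $\Phi(e+n)-\Phi(e)\le n(d+1)$, and*
$$\Phi(e+n)-\Phi(e)\ \ge\ \begin{cases}\tfrac12n^2-nQ&\text{if }n\le d,\\[2pt] \tfrac25nd-nQ&\text{if }n\ge d.\end{cases}$$

*Proof.* The increment of $\Phi$ from $qd+s$ to $qd+s+1$ is $\max(d-q-s+1,0)$ if $s\le d-2$. It is $\binom{3-q}2$ if $s=d-1$. In both cases it lies between $(d-s)-q$ and $d+1$, and $q\le Q$.

The numbers $d-s$ run cyclically through $d,d-1,\dots,1$. Write $n=(j+x)d$ with $j$ an integer and $0\le x<1$. A sum of $n$ consecutive ones is then at least $\frac12(j+x^2)d^2$. For $n\le d$ this equals $\frac12n^2$. For $j\ge1$ it is at least $\frac25(j+x)d^2$, because $j+5x^2-4x>0$. ∎

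**Notation 4.5.** Let $K\subset\mathbb C$ be algebraically closed and let $C\subset\mathbb P^3$ be an integral curve. We write $t_K(C)$ for the transcendence degree over $K$ of the Hilbert point of $C$. It is the dimension of the smallest subvariety of the Hilbert scheme that is defined over $K$ and contains $[C]$. The general member of this subvariety is an integral curve.

**Theorem 4.6** (Eisenbud–Harris, [EH, Theorem 1 and its corollary]). *A family of distinct integral curves of degree $e$ in $\mathbb P^3$ has dimension at most $3+\frac12e(e+3)$.*

For $e=1$ this holds because lines depend on four parameters. For curves on a fixed surface we need a second bound.

**Lemma 4.7.** *Let $\Sigma\subset\mathbb P^3$ be an integral surface of degree $\sigma$ defined over $K$, with arbitrary singularities. Let $C\subset\Sigma$ be an integral curve of degree $e$. Then*
$$t_K(C)\le\frac{e^2}{2\sigma}+2e+\frac{\sigma^2}2.$$

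*Proof.* We may assume $t_K(C)>0$. Let $\widetilde\Sigma$ be a resolution of $\Sigma$. A general member of the family in Notation 4.5 meets the open set over which $\widetilde\Sigma\to\Sigma$ is an isomorphism. The strict transforms therefore form a family of divisors of dimension $t_K(C)$. Mapping this family to the Picard scheme gives
$$t_K(C)\le h^1(\mathcal O_{\widetilde\Sigma})+h^0(D)-1,$$
where $D$ is a general strict transform.

A general member $\Gamma$ of the pulled-back system of planes is smooth and irreducible. It is birational to a plane curve of degree $\sigma$, so its genus is at most $\sigma^2/2$. Since $H$ is nef and big, $H^1(\widetilde\Sigma,-H)=0$. Hence $h^1(\mathcal O_{\widetilde\Sigma})\le h^1(\mathcal O_\Gamma)\le\sigma^2/2$.

The divisor $D-jH$ has degree $e-j\sigma$ on $\Gamma$. Successive restriction to $\Gamma$ gives
$$h^0(D)\le\sum_{0\le j\le e/\sigma}(e-j\sigma+1)\le\frac{e^2}{2\sigma}+2e+1.\qquad∎$$

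**Proposition 4.8.** *Let $Z\subset U_d$ be an irreducible closed subvariety of codimension $c$, and let $X\in Z$ be generic. Let $C_1,\dots,C_p\subset X$ be distinct integral curves of total degree $e\le d^2$. For every algebraically closed field $K$ with $k\subset K\subset\mathbb C$,*
$$c\ \ge\ \Phi(e)-1-\operatorname{trdeg}_kK-\sum_{i=1}^pt_K(C_i).$$

*Proof.* This is a dimension count for flags of curves and surfaces, as in [Da, §4]. Let $K'$ be generated over $K$ by the Hilbert points of the $C_i$. By Lemma 4.3, $X$ lies in a projective space of dimension at most $\Psi(e)$ that is defined over $K'$. Therefore
$$N_d-1-c=\dim Z\le\operatorname{trdeg}_kK+\sum_it_K(C_i)+\Psi(e).\qquad∎$$

## 5. Lattices generated by a grid of lines

**5.1.** This section constructs the surfaces needed for Theorem 1.2 and for the lower bound in Theorem 1.1.

**Notation 5.2.** Fix linear forms $l_1,\dots,l_d,m_1,\dots,m_d$, any four of which are independent. Put
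$$L_i=l_1\cdots l_i,\qquad M_j=m_1\cdots m_j,\qquad E_{ij}=\{l_i=m_j=0\},$$
with $L_0=M_0=1$.

**Lemma 5.3.** *Suppose that $X\in U_d$ contains the lines $E_{ij}$ for $(i,j)$ in a subset of $\{1,\dots,d-1\}^2$. Then $H$ and the classes of these lines are linearly independent.*

*Proof.* Each line has self-intersection $2-d$. Two distinct lines meet exactly when they share an index. Hence
$$\left(E_{ij}-\tfrac1dH\right)\cdot\left(E_{i'j'}-\tfrac1dH\right)=-d\left(\delta_{ii'}-\tfrac1d\right)\left(\delta_{jj'}-\tfrac1d\right).$$
The matrix $(\delta_{ii'}-1/d)$ of size $d-1$ is positive definite. So the classes $E_{ij}-H/d$, which are orthogonal to $H$, have a negative definite Gram matrix. ∎

**Proposition 5.4.** *Let $1\le a\le d-1$.*

1. *For general $G\in S_{d-a}$, the surface $\{M_d+L_aG=0\}$ is smooth.*
2. *Let $0\le q<a$, and let $d>\mu_{q+1}\ge\dots\ge\mu_a\ge0$ be integers with $\mu_i\le d-i+1$. Then there is $X\in U_d$ with*
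$$\rho(X)=1+q(d-1)+\sum_{i=q+1}^a\mu_i.$$

*Proof.* (1) By Bertini's theorem the surface is smooth away from the lines $E_{ij}$ with $i\le a$. Along $E_{ij}$ the differential of its equation is
$$(M_d/m_j)\,dm_j+G\,(L_a/l_i)\,dl_i.$$
The first coefficient vanishes at finitely many points of $E_{ij}$. At these points $L_a/l_i\ne0$ by the choice of the linear forms, and $G\ne0$ because $G$ is general.

(2) Put $\mu_{a+1}=0$ and consider
$$f=M_d+\sum_{i=q}^aL_iM_{\mu_{i+1}}G_i,\qquad G_i\in S_{d-i-\mu_{i+1}}.$$
On the plane $\{l_i=0\}$ with $i\le q$, the form $f$ restricts to $M_d$, which defines a nodal union of $d$ lines. For $q<i\le a$ it restricts to $M_{\mu_i}R_i$, for some form $R_i$ of positive degree.

We claim that, for general $G_q,\dots,G_a$, the surface $\{f=0\}$ is smooth, each curve $\{R_i=0\}$ is smooth, and each curve $\{M_{\mu_i}R_i=0\}$ is nodal. These conditions are open, so it is enough to satisfy each one separately. The first follows from (1).

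For the conditions on the $i$-th plane, take $G_{i-1}$ general and the other $G_j$ zero. Then
$$R_i=M_d/M_{\mu_i}+L_{i-1}G_{i-1}.$$
The base points of this linear system are smooth points of the curve $\{M_d/M_{\mu_i}=0\}$, and they do not lie on $\{M_{\mu_i}=0\}$. By Bertini's theorem, $\{R_i=0\}$ is smooth and meets $\{M_{\mu_i}=0\}$ transversally at smooth points. This proves the claim.

Proposition 3.2 now applies with $g=L_a$. For very general $u$, the Néron–Severi space of $X=\{f+L_au=0\}$ is spanned by the components of the $a$ plane sections. In each plane, one component is a combination of $H$ and the others: take $E_{id}$ for $i\le q$, and $\{R_i=0\}$ for $i>q$. There remain $q(d-1)+\sum\mu_i$ lines. Together with $H$ they are independent by Lemma 5.3. ∎

**Theorem 5.5.** *Every integer $r$ with $1\le r\le(d-1)(d-\sqrt{2d})$ is the Picard number of a surface in $U_d$.*

*Proof.* Write $r-1=q(d-1)+s$ with $0\le s\le d-2$, and put $n=d-q$. Then $n>\sqrt{2d}$, and in particular $n\ge3$. Take $a=d-1$ in Proposition 5.4(2). The upper bounds $d-i+1$ for $\mu_{q+1},\dots,\mu_{d-1}$ are $n,n-1,\dots,2$. Their sum is $\frac12n(n+1)-1>s$. Choose the $\mu_i$ successively, each as large as possible, until their sum is $s$. The resulting sequence is non-increasing, with terms less than $d$. ∎

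**Proposition 5.6.** *For $d\le r\le(d-1)^2$ we have $\dim \mathrm{NL}_{r,d}\ge\Psi(r)-2r$.*

*Proof.* Write $r-1=q(d-1)+s$ with $0\le s\le d-2$. Then $1\le q\le d-2$. Consider the forms $M_d+L_qP$, where $P$ runs through the part of degree $d-q$ of the ideal $(l_{q+1},M_s)$. They form an affine space of dimension $\Psi(qd+s)$. No two of them are proportional, since all restrict to $M_d$ on $\{l_1=0\}$.

The general one defines a smooth surface, by Proposition 5.4(1) with $a=q+1$. This surface contains $E_{ij}$ for $i\le q$, and $E_{q+1,j}$ for $j\le s$. By Lemma 5.3 its Picard number is at least $r$. Since $qd+s=r+q-1$, Lemma 4.4 gives
$$\Psi(qd+s)\ge\Psi(r)-(q-1)(d+1)\ge\Psi(r)-2r.\qquad∎$$

## 6. The dimension of $\mathrm{NL}_{r,d}$

**6.1.** It remains to prove the upper bound. Curves of degree close to $d$ or larger can have many parameters, and Theorem 4.6 is too weak for them. We first show that few such curves are needed.

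**Proposition 6.2.** *Let $Z$, $c$ and $X$ be as in Proposition 3.5. Then $X$ contains a set of at least*
$$\rho(X)-3-10^6c/d^2$$
*distinct integral curves, each of degree at most $d/2$, whose total degree is at most $0.058\,d^2$.*

*Proof.* Let $G$ and $a$ be as in Proposition 3.5. Call a component $C$ of $X\cap\{G=0\}$ *minor* if it lies on an irreducible component $\Sigma$ of $\{G=0\}$ with
$$\deg C\le\tfrac12\,d\deg\Sigma.$$
Suppose that $C$ is not minor, and let $\Sigma$ be a component containing it. The divisor $X\cap\Sigma$ has degree $d\deg\Sigma$, so all its other components are minor. Hence $[C]$ is a combination of $H$ and minor curves.

We can therefore choose a basis of $\mathrm{NS}(X)_{\mathbb Q}$ consisting of $H$ and $\rho(X)-1$ minor curves. Their total degree is at most $ad\le0.058\,d^2$. Let $C_1,\dots,C_p$ be the curves of this basis that have degree greater than $d/2$. Write $e_i=\deg C_i$ and $e=\sum e_i$. It suffices to show that $p\le2+10^6c/d^2$. Since $p\le2e/d$, we may assume $e\ge d$.

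Let $K$ be the algebraic closure of the field generated over $k$ by the coefficients of $G$. The components of $\{G=0\}$ are defined over $K$, and
$$\operatorname{trdeg}_kK\le N_a\le\tfrac16(a+2)^3\le36000\,c.$$
Each $C_i$ is minor, $e_i>d/2$ and $d\ge1000$. So Lemma 4.7 gives
$$t_K(C_i)\le\frac{e_id}4+2e_i+\frac{a^2}2\le e_i\left(\frac d4+2+\frac{a^2}d\right)\le0.256\,e_id.$$
On the other hand, Lemma 4.4 with $Q=a$ gives $\Phi(e)\ge0.342\,ed$. By Proposition 4.8,
$$c\ge0.086\,ed-1-36000\,c.$$
Thus $e\le5\cdot10^5c/d$, and $p\le10^6c/d^2$. ∎

**Theorem 6.3.** *For $d\le r\le10^{-10}d^2$,*
$$\Psi_d(r)-2r\ \le\ \dim \mathrm{NL}_{r,d}\ \le\ \Psi_d(r)+4\cdot10^6\,r.$$

*Proof.* The hypothesis implies $d\ge10^{10}$. The lower bound is Proposition 5.6.

Let $Z\subset \mathrm{NL}_{r,d}$ be an irreducible closed subvariety of $U_d$ of maximal dimension, and let $c$ be its codimension. By maximality, $Z$ is $\mathrm{PGL}_4$-invariant. The Noether–Lefschetz theorem gives $c\ge1$. By Proposition 5.6 and Lemma 4.4,
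$$c\le\Phi(r)+2r\le(d+3)r\le2rd\le10^{-9}d^3.$$
So Proposition 6.2 applies. Put
$$p=\left\lceil r-3\cdot10^6\,r/d\right\rceil.$$
Since $3+10^6c/d^2\le3\cdot10^6r/d$, there is a generic $X\in Z$ containing distinct integral curves $C_1,\dots,C_p$ of degree at most $d/2$, with total degree at most $0.058\,d^2$.

Write $\deg C_i=1+n_i$, and put
$$n=\sum_in_i,\qquad\beta=\frac12\sum_i(n_i^2+5n_i).$$
Theorem 4.6 gives $\sum_it_k(C_i)\le5p+\beta$. Proposition 4.8 with $K=k$ then gives
$$c\ge\Phi(p+n)-\beta-5p-1.\tag{2}$$
We claim that
$$\Phi(p+n)-\beta\ge\Phi(p)-5r.\tag{3}$$

Suppose first that $n\le d$. Then $p+n\le2r$, and Lemma 4.4 with $Q=2r/d$ gives
$$\Phi(p+n)-\Phi(p)\ge\tfrac12n^2-2r.$$
Also $\beta\le\frac12n^2+\frac52d\le\frac12n^2+3r$. So (3) holds in this case.

Suppose next that $n>d$. Lemma 4.4 with $Q=0.058\,d$ gives
$$\Phi(p+n)-\Phi(p)\ge0.342\,nd.$$
Since every $n_i\le d/2$, we have $\beta\le n\left(\frac d4+\frac52\right)\le0.342\,nd$. So (3) holds again.

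Combining (2), (3) and the upper bound in Lemma 4.4, we obtain
$$c\ \ge\ \Phi(p)-11r\ \ge\ \Phi(r)-(d+1)(r-p)-11r\ \ge\ \Phi(r)-4\cdot10^6\,r.$$
Hence $\dim Z=N_d-1-c\le\Psi(r)+4\cdot10^6\,r$. ∎
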